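# A short proof of the high Mach number limit in critical Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ni and Zhang proved uniform global well-posedness for the compressible Navier–Stokes equations at high Mach number, convergence to the pressureless system, and an error estimate in dimensions $d\ge3$. We derive all these results from one difference estimate and one classical energy identity. The difference estimate is obtained by subtracting a paraproduct from the difference of the momenta. It holds for every $d\ge2$ and gives existence, uniqueness, the limit and the rate. We also obtain strong convergence in the critical norms and a quadratic rate, including in dimension two.

## 1. Statement and previous work

Let $d\ge2$, $s=d/2$, $\mu>0$, $\nu=2\mu+\lambda>0$ and $\mathcal A=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div}$. For $\varepsilon\ge0$, consider on $\mathbb R^d$ the system

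$$
\partial_ta+\operatorname{div}(\rho u)=0,\qquad
\partial_tu+u\cdot\nabla u-\rho^{-1}\mathcal Au+\varepsilon^2\nabla a=0,\qquad \rho=1+a.
\tag{1}
$$

This is the system of [NZ]. The parameter $\varepsilon$ is the inverse Mach number, and $\varepsilon=0$ gives the pressureless system.

### Notation

We write $|f|$ for the $L^2(\mathbb R^d)$ norm and $f_k=\dot\Delta_kf$ for the dyadic blocks. A subscript $0$ always denotes an initial value. The space $B^\sigma=\dot B^\sigma_{2,1}$ has norm $\|f\|_\sigma=\sum_k2^{k\sigma}|f_k|$. Time norms are taken over $[0,T]$, with $T<\infty$. Put

$$
\|f\|_{\widetilde L^\infty B^\sigma}=\sum_k2^{k\sigma}\sup_t|f_k|,\qquad
\|f\|_{Y^\sigma}=\|f\|_{L^2B^\sigma}+\|f\|_{L^1B^{\sigma+1}},
$$

$$
\|f\|_{E^\sigma}=\|f\|_{\widetilde L^\infty B^{\sigma-1}}+\|\partial_tf\|_{L^1B^{\sigma-1}}+\|f\|_{Y^\sigma},\qquad
[f]=\|\partial_tf\|_{L^1B^{s-1}}+\|f\|_{Y^s}.
$$

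All constants and smallness thresholds depend only on $d,\mu,\lambda$. In particular, they are independent of $\varepsilon$ and $T$.

A *solution* on $[0,T]$ is a distributional solution of (1) with

$$
\rho>0,\qquad a\in C([0,T];B^s),\qquad u\in C([0,T];B^{s-1})\cap L^1B^{s+1}.
$$

For a solution, set $U=(\varepsilon a,\nabla a,u)$, $m_k=\min(4^k,\varepsilon^2)$, and

$$
X(T)=\sum_k2^{k(s-1)}\Big(\sup_{[0,T]}|U_k|+\int_0^T\big(m_k|U_k|+4^k|u_k|\big)\,dt\Big).
$$

**Theorem.** There are $\eta,\delta>0$ such that the following holds for data $(a_0,u_0)\in B^s\times B^{s-1}$ and every $\varepsilon\ge0$.

**(A) Local solutions.** If $\|a_0\|_s<\eta$, then (1) has a unique solution on some interval $[0,T]$. Moreover, $a-a_0\in C([0,T];B^{s-1})$.

**(B) Uniform global bound.** If $\|U(0)\|_{s-1}\le\delta$, then (1) has a unique global solution, and $X(T)\lesssim\|U(0)\|_{s-1}$ for all $T$.

Now let $(a^\varepsilon,u^\varepsilon)$ and $(a,u)$ be solutions given by (B), with parameters $\varepsilon>0$ and $0$ respectively. Put $b=a^\varepsilon-a$ and $w=u^\varepsilon-u$.

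**(C) Convergence.** If $\|b_0\|_{s-1}+\|b_0\|_s+\|w_0\|_{s-1}\to0$ as $\varepsilon\to0$, then for every $T$,

$$
\|b\|_{L^\infty B^s}+\|w\|_{E^s}\to0.
$$

**(D) Rate.** Let $P_\varepsilon=T\min\{\varepsilon,\ \varepsilon^2(\|a_0^\varepsilon\|_{s-1}+\sqrt T)\}$. For every $d\ge2$,

$$
\|b\|_{\widetilde L^\infty B^{s-1}}+\|w\|_{Y^{s-1}}
\lesssim\|b_0\|_{s-1}+\|\rho_0^\varepsilon u_0^\varepsilon-\rho_0u_0\|_{s-2}+P_\varepsilon .
\tag{2}
$$

If $d\ge3$, then also

$$
\|b\|_{\widetilde L^\infty B^{s-1}}+\|w\|_{E^{s-1}}
\lesssim\|b_0\|_{s-1}+\|w_0\|_{s-2}+P_\varepsilon .
\tag{3}
$$

### Relation to the theorems of Ni and Zhang

The theorem contains all four theorems of [NZ], whose conditions $\mu>0$, $2\mu+d\lambda\ge0$ imply $\nu>0$. Part (A) gives their Theorem 1.1.

Let superscripts $\ell$ and $h$ restrict dyadic sums to $2^k\le\varepsilon$ and $2^k>\varepsilon$. Since $|U_k|\approx\max(\varepsilon,2^k)|a_k|+|u_k|$, we have

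$$
\begin{aligned}
X(T)\approx{}&\varepsilon\|a\|^\ell_{\widetilde L^\infty B^{s-1}}+\varepsilon\|a\|^\ell_{L^1B^{s+1}}
+\|a\|^h_{\widetilde L^\infty B^s}+\varepsilon^2\|a\|^h_{L^1B^s}\\
&+\|u\|_{\widetilde L^\infty B^{s-1}}+\|u\|_{L^1B^{s+1}}.
\end{aligned}
$$

This is their functional $\mathcal X_\varepsilon(T)$, and likewise $\|U(0)\|_{s-1}\approx\mathcal X_{\varepsilon,0}$. Thus (B) gives their Theorem 1.2.

Their Theorem 1.3 follows from (B), including the case $\varepsilon=0$, and (C). One may use any family of data converging in $(B^{s-1}\cap B^s)\times B^{s-1}$, for instance the constant family. Since $B^s\subset L^\infty$, (C) implies each of their five weak or local convergences, without passing to a subsequence.

Their Theorem 1.4 follows from (3), because $P_\varepsilon\le\varepsilon T$.

### Known proofs

Ni and Zhang prove the uniform bound by treating three frequency regimes separately. They obtain the limit by Aubin–Lions compactness, and the rate by a further estimate valid for $d\ge3$. Critical well-posedness for $\varepsilon=0$ had been obtained by Li, Ni and Zhang; see [NZ, §1.1].

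A shorter route to the uniform bound can be assembled from earlier work. The change of variables $(a,u)\mapsto(a,\varepsilon^{-1}u)(t/\varepsilon^2,x/\varepsilon)$ reduces (B), for $\varepsilon>0$, to Danchin's theorem [D1]. The a priori estimate in that theorem can be proved with one energy functional for all frequencies, as in Danchin–Mucha [DM].

That route still requires a construction of solutions, a uniqueness proof, and an argument for the limit. There are two standard methods for the first two tasks; see [D4, §3].

- The Eulerian iteration converges for $d\ge3$. For $d=2$, one uses regularization and compactness for existence, and logarithmic interpolation with Osgood's lemma for uniqueness [D2]. This is the method of [NZ].
- The Lagrangian method [D3] covers all $d\ge2$. It requires Besov estimates for flows and for changes of variables.

For fixed Mach number, continuity with respect to the data in the critical norms was proved in [GYZ, DLLY], by combining the Lagrangian method with frequency envelopes. Both papers note that the usual Eulerian Lipschitz estimate is known in $L^p$-based spaces only for $p<d$. This excludes $p=d=2$.

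### What is new

The new ingredient is Lemma 1, an Eulerian Lipschitz estimate with one short proof for all $d\ge2$. It gives existence and uniqueness by Banach's fixed point theorem. Applied to two values of $\varepsilon$, it gives the limit and its rate. The proof therefore needs no regularization, compactness, Osgood lemma, Lagrangian coordinates, frequency envelopes or general composition theorem. The strong convergence in (C), the two-dimensional rate, and the order $\varepsilon^2$ go beyond [NZ].

The energy argument in Section 5 is that of [D1, DM]. We give it in full, in a form that includes $\varepsilon=0$ and needs no Helmholtz decomposition. Momentum variables have been used in critical spaces before, for example in [GSY]. Correcting an unknown by a paraproduct is in the spirit of Alinhac's good unknown [A].

No result about the nonlinear system (1) is assumed below.

## 2. Four standard estimates

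Besides Bernstein's inequalities and the embeddings $B^s\subset L^\infty$ and $B^{s-1}\subset L^d$, we use only the following facts. See [BCD, Chapters 2–3] and [D4, §§2.3–2.5]. In (K), (T) and (H), $\sigma\in\{s-1,s\}$.

**(P) Products.** Write Bony's decomposition as $fg=\Pi_gf+\Pi'_fg$, where $\Pi_gf=\sum_k(\dot S_{k-1}g)f_k$. For $\alpha\le s$ and $\alpha+\beta\le2s$,

$$
\|\Pi_fg\|_{\alpha+\beta-s}\lesssim\|f\|_\alpha\|g\|_\beta .
$$

If also $\alpha+\beta>0$, the same bound holds for $\Pi'_fg$. It therefore holds for $fg$ when $\alpha,\beta\le s$ and $\alpha+\beta>0$.

**(K) Commutators.**

$$
\sum_k2^{k\sigma}\big|[v\cdot\nabla,\dot\Delta_k]f\big|\lesssim\|v\|_{s+1}\|f\|_\sigma .
$$

**(T) Transport.** Suppose $\|v\|_{Y^s}$ is small, $f_0\in B^\sigma$ and $g\in L^1B^\sigma$. Then $\partial_tf+\operatorname{div}(fv)=g$ has a unique solution in $C([0,T];B^\sigma)$, and

$$
\|f\|_{\widetilde L^\infty B^\sigma}\lesssim\|f_0\|_\sigma+\|g\|_{L^1B^\sigma}.
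$$

This is usually stated with $v\cdot\nabla f$. The additional term $f\operatorname{div}v$ is a small linear perturbation by (P).

**(H) Heat flow.** If $z_0\in B^{\sigma-1}$ and $g\in L^1B^{\sigma-1}$, the solution of $\partial_tz-\mathcal Az=g$ satisfies

$$
\|z\|_{E^\sigma}\lesssim\|z_0\|_{\sigma-1}+\|g\|_{L^1B^{\sigma-1}}.
$$

This follows from Duhamel's formula and $|e^{t\mathcal A}z_k|\le e^{-c4^kt}|z_k|$.

We record some immediate consequences. By Cauchy–Schwarz,

$$
\|f\|_s^2\le\|f\|_{s-1}\|f\|_{s+1},\qquad
\|f\|_{Y^{s-1}}\le\sqrt T\,\|f\|_{E^s}.
\tag{4}
$$

By (P), $B^s$ is a Banach algebra which acts on $B^{s-1}$. So every solution has $u\in Y^s$ and $\partial_ta\in L^2B^{s-1}$, whence $a-a_0\in C([0,T];B^{s-1})$.

If $\|a\|_s$ is small, then $\rho\ge1/2$, and the geometric series gives $\|a/\rho\|_s\lesssim\|a\|_s$. Multiplication by $\rho^{\pm1}$ is then bounded on $B^s$ and $B^{s-1}$. Hence a solution with $\|a\|_{L^\infty B^s}$ small satisfies

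$$
\|a(t)-a_0\|_{s-1}\lesssim\sqrt t\,\|u\|_{Y^s},\qquad
[u]\lesssim\|u\|_{Y^s}+\|u\|_{Y^s}^2+\varepsilon^2\|a\|_{L^1B^s}.
\tag{5}
$$

In particular, $u\in E^s$.

## 3. The difference estimate

We allow a general transport velocity $v$ and a general pressure $p$:

$$
\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho v\otimes u)-\mathcal Au+\nabla p=0.
\tag{6}
$$

Here $\rho=1+a$ and $\operatorname{div}(v\otimes u)=\sum_j\partial_j(v^ju)$. System (1) is the case $v=u$, $p=\varepsilon^2(a+a^2/2)$. At our regularity, all derivatives and products needed to pass between the two forms are locally integrable functions, so Leibniz's rule applies.

**Lemma 1.** Let $(a,u,v,p)$ and $(\bar a,\bar u,\bar v,\bar p)$ satisfy (6), with $a,\bar a\in C([0,T];B^s)$ and $u,\bar u\in E^s$. Put

$$
b=a-\bar a,\qquad w=u-\bar u,\qquad z=\rho u-\bar\rho\bar u-\Pi_{\bar u}b .
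$$

Suppose that $M=\|b_0\|_{s-1}+\|v-\bar v\|_{Y^{s-1}}$ is finite and that

$$
\theta=\|(a,\bar a)\|_{L^\infty B^s}+\|(v,\bar v)\|_{Y^s}+[\bar u]
$$

is small enough. Then

$$
\|b\|_{\widetilde L^\infty B^{s-1}}\lesssim M,\qquad
\|w\|_{Y^{s-1}}\lesssim\|e^{t\mathcal A}z_0\|_{Y^{s-1}}+\|p-\bar p\|_{L^1B^{s-1}}+\theta M .
$$

The choice of $z$ has a simple reason. The equation for $w$ contains $b\,\partial_t\bar u$, which (P) does not control when $d=2$. The equation for the momentum difference contains $\mathcal A(b\bar u)$, which costs too many derivatives of $b$. The equation for $z$ retains only the harmless part of each term.

*Proof.* Let $q=\rho v-\bar\rho\bar v=\rho(v-\bar v)+b\bar v$. Since $q\in L^2B^s$ and $\partial_tb=-\operatorname{div}q$, we have $b\in C([0,T];B^{s-1})$. Apply (T) to

$$
\partial_tb+\operatorname{div}(b\bar v)=-\operatorname{div}\big(\rho(v-\bar v)\big).
$$

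This gives the estimate for $b$. It follows from (P) that $\|q\|_{L^2B^{s-1}}\lesssim M$.

Set $W=\|w\|_{Y^{s-1}}$, which is finite by (4). Since $\rho u-\bar\rho\bar u=\rho w+b\bar u$, we have

$$
z=w+h,\qquad h=aw+\Pi'_b\bar u .
$$

Use (P), with $(\alpha,\beta)=(s-1,s)$ and $(s-1,s+1)$ for the second term of $h$. This yields

$$
\|h\|_{Y^{s-1}}\lesssim\theta(W+M).
\tag{7}
$$

Subtracting the momentum equations and using $\partial_tb=-\operatorname{div}q$, we find

$$
\partial_tz-\mathcal Az+\nabla(p-\bar p)
=-\mathcal Ah-\operatorname{div}(\rho v\otimes w+q\otimes\bar u)
-\Pi_{\partial_t\bar u}b+\Pi_{\bar u}\operatorname{div}q .
$$

By (P), the $B^{s-2}$ norm of the right side is at most a constant times

$$
\|h\|_s+\|v\|_s\|w\|_{s-1}+\|\bar u\|_s\|q\|_{s-1}+\|\partial_t\bar u\|_{s-1}\|b\|_{s-1}.
$$

The products inside the divergence have $\alpha+\beta=2s-1>0$, and the two paraproducts need no positivity condition. So this bound holds for $d=2$ as well. Its time integral is $\lesssim\theta(W+M)$.

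Apply (H) to $z-e^{t\mathcal A}z_0$, and use $w=z-h$ and (7):

$$
W\lesssim\|e^{t\mathcal A}z_0\|_{Y^{s-1}}+\|p-\bar p\|_{L^1B^{s-1}}+\theta(W+M).
$$

Absorbing $\theta W$ completes the proof. ∎

## 4. Existence and uniqueness

**Lemma 2.** There is $\eta>0$ such that, if

$$
\|a_0\|_s\le\eta,\qquad [e^{t\mathcal A}u_0]\le\eta/2,\qquad \varepsilon^2T\le\eta,
\tag{8}
$$

then (1) has exactly one solution on $[0,T]$ with $\|u\|_{Y^s}\le\eta$.

*Proof.* By Fatou's lemma, the set

$$
\mathcal K=\{v\in Y^{s-1}:\|v\|_{Y^s}\le\eta\}
$$

is closed in the Banach space $Y^{s-1}$. Given $v\in\mathcal K$, we solve (6) with data $(a_0,u_0)$ and $p=\varepsilon^2(a+a^2/2)$.

The first equation is $\partial_ta+\operatorname{div}(av)=-\operatorname{div}v$. By (T), it has a unique solution, with $\|a\|_{L^\infty B^s}\lesssim\eta$. The second equation is then linear in $u$:

$$
\partial_tu-\mathcal Au=-a\,\partial_tu-\rho v\cdot\nabla u-\nabla p .
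$$

By (P) and (8),

$$
\|a\,\partial_tu+\rho v\cdot\nabla u\|_{L^1B^{s-1}}\lesssim\eta[u],\qquad
\|\nabla p\|_{L^1B^{s-1}}\lesssim\eta^2 .
$$

For small $\eta$, (H) and a Neumann series give a unique solution $u=\Phi(v)\in E^s$. It satisfies $[u]\le\eta/2+C\eta[u]+C\eta^2$, so $[u]\le\eta$. By (4), $\Phi$ maps $\mathcal K$ into itself.

For $v,\bar v\in\mathcal K$, apply Lemma 1. Here $b_0=0$, $z_0=0$, $\theta\lesssim\eta$, and

$$
\|p-\bar p\|_{L^1B^{s-1}}\lesssim\varepsilon^2T\|b\|_{L^\infty B^{s-1}}\lesssim\eta M .
$$

Therefore

$$
\|\Phi(v)-\Phi(\bar v)\|_{Y^{s-1}}\lesssim\eta\|v-\bar v\|_{Y^{s-1}}.
$$

For small $\eta$, the map $\Phi$ is a contraction, and its fixed point solves (1).

Conversely, a solution with $\|u\|_{Y^s}\le\eta$ has $\|a\|_{L^\infty B^s}\lesssim\eta$ by (T). By (5) and (4), $u\in E^s\cap\mathcal K$. Hence $u$ is that fixed point. ∎

**Proof of (A).** The quantity $[e^{t\mathcal A}u_0]$ consists of time integrals that are finite by (H), so it tends to zero with $T$. Thus (8) holds for small $T$, and a solution exists. By continuity, we may decrease $T$ so that $\|a\|_{L^\infty B^s}\le\eta$.

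Any solution satisfying this last bound is unique. Indeed, suppose another solution agrees with it up to a maximal time $t_0<T$. On a short interval starting at $t_0$, condition (8) holds and both velocities have $Y^s$ norm at most $\eta$. Lemma 2 shows that the solutions agree there, a contradiction.

The continuity of $a-a_0$ in $B^{s-1}$ was shown in Section 2. ∎

## 5. The uniform bound

**Lemma 3.** There are $c_0>0$ and $C_0\ge1$ such that every solution with $\|U\|_{L^\infty B^{s-1}}\le c_0$ satisfies $X(T)\le C_0\|U(0)\|_{s-1}$.

*Proof.* Let $D=\partial_t+u\cdot\nabla$. From (1),

$$
\begin{aligned}
D(\varepsilon a_k)+\varepsilon\operatorname{div}u_k&=r_k^1,\\
D\nabla a_k+\nabla\operatorname{div}u_k&=r_k^2,\\
Du_k-\mathcal Au_k+\varepsilon^2\nabla a_k&=r_k^3,
\end{aligned}
\tag{9}
$$

where

$$
r_k=[u\cdot\nabla,\dot\Delta_k]U-\dot\Delta_k\Big(\varepsilon a\operatorname{div}u,\ \ \nabla(a\operatorname{div}u)+\sum_j\partial_ja\,\nabla u^j,\ \ \frac a\rho\mathcal Au\Big).
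$$

Set $F_k=|r_k|+\|\operatorname{div}u\|_{L^\infty}|U_k|$. Since $\|a\|_s\lesssim\|U\|_{s-1}\le c_0$, estimates (P) and (K) give

$$
\sum_k2^{k(s-1)}F_k\lesssim\|U\|_{s-1}\|u\|_{s+1}\le c_0\|u\|_{s+1}.
\tag{10}
$$

Adding $\nu$ times the second equation of (9) to the third gives

$$
D(u_k+\nu\nabla a_k)-\mu(\Delta-\nabla\operatorname{div})u_k+\varepsilon^2\nabla a_k=r_k^3+\nu r_k^2 .
\tag{11}
$$

Define

$$
L_k^2=2|\varepsilon a_k|^2+|u_k|^2+|u_k+\nu\nabla a_k|^2\approx|U_k|^2 .
$$

Test the first equation of (9) with $2\varepsilon a_k$, the third with $u_k$, and (11) with $u_k+\nu\nabla a_k$. This is legitimate because the blocks belong to every Sobolev space and $u\in L^1W^{1,\infty}$.

The terms $2\varepsilon^2\int a_k\operatorname{div}u_k$ and $2\varepsilon^2\int u_k\cdot\nabla a_k$ cancel. The field $(\Delta-\nabla\operatorname{div})u_k$ is divergence free, hence orthogonal to $\nabla a_k$. We obtain

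$$
\frac12\frac d{dt}L_k^2+2\mu\big(|\nabla u_k|^2-|\operatorname{div}u_k|^2\big)+\nu|\operatorname{div}u_k|^2+\nu\varepsilon^2|\nabla a_k|^2\le CF_kL_k .
$$

By Plancherel, $|\operatorname{div}u_k|\le|\nabla u_k|$. The dissipation is therefore at least

$$
\min(2\mu,\nu)|\nabla u_k|^2+\nu\varepsilon^2|\nabla a_k|^2\gtrsim m_kL_k^2 .
$$

Divide by $(L_k^2+\kappa)^{1/2}$, integrate in time, and let $\kappa\downarrow0$. This gives

$$
\sup_t|U_k|+m_k\int_0^T|U_k|\,dt\lesssim G_k:=|U_k(0)|+\int_0^TF_k\,dt .
\tag{12}
$$

We also have $4^k\int_0^T|u_k|\,dt\lesssim G_k$. If $m_k=4^k$, this is contained in (12). Otherwise $m_k=\varepsilon^2$, and the energy estimate for the third equation of (9) alone, followed by (12), gives

$$
4^k\int_0^T|u_k|\,dt\lesssim|u_k(0)|+\int_0^T\big(\varepsilon^2|\nabla a_k|+F_k\big)\,dt\lesssim G_k .
$$

Summing with weights $2^{k(s-1)}$ and using (10), we get

$$
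X(T)\lesssim\|U(0)\|_{s-1}+c_0\|u\|_{L^1B^{s+1}}.
$$

The last norm is finite and at most $X(T)$. It is absorbed when $c_0$ is small. ∎

**Proof of (B).** Choose $\delta$ with $C_0\delta<c_0$. Since $U$ is continuous in $B^{s-1}$, Lemma 3 shows that $\|U(t)\|_{s-1}$ never reaches $c_0$. Hence $X(T)\le C_0\|U(0)\|_{s-1}$ on every interval of existence.

For small $\delta$, this bound and (H) show that the solution at any time satisfies (8), as initial data, on an interval of the fixed length $\eta/(1+\varepsilon^2)$. Repeated use of Lemma 2 gives a global solution. It satisfies $\|a(t)\|_s\le\eta$ for all $t$, so it is unique by the proof of (A). ∎

## 6. The limit

We use the notation of (C) and (D), and decrease $\delta$ if necessary.

Apply Lemma 1 with $(a^\varepsilon,u^\varepsilon)$ as the unbarred solution and the pressureless solution $(a,u)$ as the barred one. By (B), (4) and (5), we have $\theta\lesssim\delta$ for every $T$. Here it matters that $\theta$ involves the time derivative of the pressureless velocity only. The transport velocities differ by $w$, so $\theta\|w\|_{Y^{s-1}}$ can be absorbed.

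The pressure difference satisfies

$$
\|p-\bar p\|_{L^1B^{s-1}}\lesssim\varepsilon^2\|a^\varepsilon\|_{L^1B^{s-1}}\lesssim P_\varepsilon .
\tag{13}
$$

Indeed, $\varepsilon\|a^\varepsilon(t)\|_{s-1}\lesssim1$ by (B), and $\|a^\varepsilon(t)\|_{s-1}\lesssim\|a_0^\varepsilon\|_{s-1}+\sqrt t$ by (5). Lemma 1 thus gives

$$
\|b\|_{\widetilde L^\infty B^{s-1}}+\|w\|_{Y^{s-1}}
\lesssim\|b_0\|_{s-1}+\|e^{t\mathcal A}z_0\|_{Y^{s-1}}+P_\varepsilon ,
\tag{14}
$$

where

$$
z_0=\rho_0^\varepsilon u_0^\varepsilon-\rho_0u_0-\Pi_{u_0}b_0=\rho_0^\varepsilon w_0+\Pi'_{b_0}u_0 .
$$

The remaining norms of $w$ come from its equation,

$$
\partial_tw-\mathcal Aw=-\frac{a^\varepsilon}{\rho^\varepsilon}\mathcal Aw-\frac b{\rho^\varepsilon\rho}\mathcal Au-u^\varepsilon\cdot\nabla w-w\cdot\nabla u-\varepsilon^2\nabla a^\varepsilon .
$$

Take $\sigma=s$, or take $\sigma=s-1$ if $d\ge3$. In both cases $s+\sigma-1>0$. By (P), with indices $(s,\sigma-1)$ and $(\sigma,s-1)$, the first four terms on the right have $L^1B^{\sigma-1}$ norm $\lesssim\delta(\|w\|_{Y^\sigma}+\|b\|_{L^\infty B^\sigma})$. Apply (H) and absorb the finite quantity $\delta\|w\|_{Y^\sigma}$:

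$$
\|w\|_{E^\sigma}\lesssim\|w_0\|_{\sigma-1}+\delta\|b\|_{L^\infty B^\sigma}+\varepsilon^2\|a^\varepsilon\|_{L^1B^\sigma}.
\tag{15}
$$

**Proof of (D).** By (H) and (P),

$$
\|e^{t\mathcal A}z_0\|_{Y^{s-1}}\lesssim\|z_0\|_{s-2}\lesssim\|\rho_0^\varepsilon u_0^\varepsilon-\rho_0u_0\|_{s-2}+\|b_0\|_{s-1}.
$$

So (14) gives (2). If $d\ge3$, then (P) bounds the initial momentum difference:

$$
\|\rho_0^\varepsilon w_0+b_0u_0\|_{s-2}\lesssim\|w_0\|_{s-2}+\|b_0\|_{s-1}.
$$

Now (2), (13), and (15) with $\sigma=s-1$ give (3). ∎

**Proof of (C).** By (P), $\|z_0\|_{s-1}\lesssim\|w_0\|_{s-1}+\|b_0\|_s\to0$. Hence (H), (4) and (14) show that

$$
\|b\|_{L^\infty B^{s-1}}\to0 .
\tag{16}
$$

It remains to control the high frequencies of $b$. We have

$$
\partial_ta_k+u\cdot\nabla a_k=R_k:=[u\cdot\nabla,\dot\Delta_k]a-\dot\Delta_k(\rho\operatorname{div}u).
$$

Since $\|\operatorname{div}u\|_{L^1L^\infty}\lesssim1$, the $L^2$ energy estimate gives

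$$
\sup_t|a_k|\lesssim\gamma_k:=|a_k(0)|+\int_0^T|R_k|\,dt .
$$

By (P) and (K), $\sum_k2^{ks}\gamma_k<\infty$. Define $R_k^\varepsilon$ and $\gamma_k^\varepsilon$ in the same way from $(a^\varepsilon,u^\varepsilon)$. Then

$$
R_k^\varepsilon-R_k=[w\cdot\nabla,\dot\Delta_k]a^\varepsilon+[u\cdot\nabla,\dot\Delta_k]b-\dot\Delta_k(\rho^\varepsilon\operatorname{div}w+b\operatorname{div}u),
$$

so the same estimates give

$$
\sum_k2^{ks}|\gamma_k^\varepsilon-\gamma_k|\lesssim\|b_0\|_s+\|w\|_{Y^s}+\delta\|b\|_{L^\infty B^s}.
$$

Fix an integer $n$. For $k>n$, use $|b_k|\lesssim\gamma_k^\varepsilon+\gamma_k\le2\gamma_k+|\gamma_k^\varepsilon-\gamma_k|$. Bound $\|w\|_{Y^s}$ by (15) with $\sigma=s$, and absorb $\delta\|b\|_{L^\infty B^s}$. The result is

$$
\|b\|_{L^\infty B^s}\lesssim2^n\|b\|_{L^\infty B^{s-1}}+\sum_{k>n}2^{ks}\gamma_k+\|b_0\|_s+\|w_0\|_{s-1}+\varepsilon^2T .
$$

Let $\varepsilon\to0$, using (16), and then let $n\to\infty$. This proves $b\to0$ in $L^\infty B^s$. Finally, (15) gives $w\to0$ in $E^s$. The theorem is proved. ∎

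**Remark (the quadratic rate is optimal).** For identical initial data with $a_0\in B^{s-1}$, estimate (2) gives an error $O(\varepsilon^2)$ on each finite interval. Suppose its left side were $o(\varepsilon^2)$ along a sequence. Subtract the momentum equations in the form (6) and divide by $\varepsilon^2$. By (P), every term except the pressure tends to zero in distributions. Hence $\nabla(\rho^2)=0$, and so $a=0$. The order $\varepsilon^2$ therefore cannot be improved when $a_0\ne0$.
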